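\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mminus}{\mathbin{\dot{-}}}
\newcommand{\definition}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Tight spans, Isbell completions and dimension reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how far the dimension of the tight span, or of the Isbell completion, of an $n$-point metric space can be lowered by changing its distances by a factor of at most $D$. We show that the worst-case answer is $n^{\Theta(1/D)}$, up to powers of $\log n$. Matou\v sek's theorem on the impossibility of dimension reduction into normed spaces therefore also holds for the class of all injective metric spaces. The same lower bound holds for the tropical rank of any matrix approximating the distance matrix. The examples used for normed spaces do not work here; we use Cayley expanders of $\F_2^r$ instead.
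\end{abstract}

\tableofcontents

\section*{Introduction}
Willerton~\cite{Willerton} placed the tight span $T(X)$ of a metric space inside a larger object, the Isbell completion $I(X)$, which he identified with the directed tight span of Hirai and Koichi~\cite{HiraiKoichi} and equipped with two semi-tropical module structures. Both constructions turn a finite metric space into a polyhedral complex, and in applications it is the dimension of this complex that matters. This paper determines how large that dimension has to be when the distances need only be approximately right. The introduction describes the problem, the answer and the method.

\subsection*{The dimension of a tight span}
The dimension of $T(X)$ is Dress's \definition{combinatorial dimension} of $X$~\cite{Dress}. It is at most one precisely for tree metrics, and it measures how far $X$ is from being one. It is also very unstable. The tight span of $n$ equidistant points is a star, whereas for a generic metric on $n$ points, however nearly equidistant, the dimension lies between $\lceil n/3\rceil$ and $\lfloor n/2\rfloor$~\cite{Develin}. So we should ask for the least dimension among all metrics close to the given one.

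Let $(X,\dd)$ be a finite metric space and let $D\ge1$. Consider functions $\rho$ on $X\times X$ with
\[
 \dd(x,y)\le\rho(x,y)\le D\dd(x,y)\quad\text{for all }x,y\in X.\tag{$*$}\label{Eqn:Approx}
\]
Define $t_D(X)$ to be the least dimension of $T(X,\rho)$ over classical metrics $\rho$ satisfying~\eqref{Eqn:Approx}. Define $i_D(X)$ to be the least dimension of $I(X,\rho)$ over generalized metrics $\rho$, not necessarily symmetric, satisfying~\eqref{Eqn:Approx}. Write $t_D(n)$ and $i_D(n)$ for the maxima over all $n$-point spaces.

As the tight span is the injective envelope, $t_D(X)$ is the least dimension of an injective metric space into which $X$ embeds with distortion $D$. The competitors include $\ell_\infty^k$, products of trees, CAT(0) cube complexes with their $\ell_\infty$ metric~\cite{Bowditch} and many Euclidean buildings~\cite{Haettel}. Spaces of a fixed dimension in this class can branch without bound, so one might hope that logarithmic dimension is always enough at some constant distortion.

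\subsection*{Dimension reduction}
That hope is false. Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Tradeoff} give the following.
\begin{introthm}
There are constants $c,C>0$ such that, for all $n\ge3$ and $D\ge1$, both $t_D(n)$ and $i_D(n)$ lie between
\[
 c\,n^{c/D}/\log n\qquad\text{and}\qquad C\,n^{3/D}(\log n)^2 .
\]
For $(\log n)^3\le k\le n$, the least distortion with which every $n$-point metric space embeds in an injective space of dimension at most $k$ is $\Theta(\log n/\log k)$.
\end{introthm}
The new part is the lower bound; the upper bound comes from Matou\v sek's embedding into $\ell_\infty^k$. In the worst case, then, arbitrary injective spaces do no better than $\ell_\infty^k$, apart from the constant in the exponent and the logarithmic factors. We do not determine that constant, and our bounds are not sharp in dimensions below $\log n$.

A single space for each $n$ gives the lower bound for all $D$. It also gives the same bound for the tropical rank of every real matrix $\rho$ satisfying~\eqref{Eqn:Approx}, whether or not $\rho$ obeys the triangle inequality. The reason is that the underlying result, Theorem~\ref{Thm:ShortEdge}, is purely combinatorial. In metric terms it says the following (Corollary~\ref{Cor:Concentration}).
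\begin{introthm}
There is a constant $C$ and, for each $n=2^r$ with $r\ge6$, an $n$-point metric space $V$ with these properties. Every set of more than $n/2$ points of $V$ has diameter greater than $r/10$. Yet for every map $f$ from $V$ to an injective space of dimension at most $k$, where $k\ge1$, there is a set $U$ of more than $n/2$ points with
\[
 \diam f(U)\le\max\bigl\{\dd(f(x),f(y))\bigm|\dd(x,y)\le C\log(4kr)\bigr\}.
\]
\end{introthm}
On the way we find the answer for the Hamming cube $\{0,1\}^m$, which is $2^{\Theta(m/D^2)}$ up to a polynomial in $m$. We also show that Euclidean point sets can need polynomial dimension at every fixed distortion, so that there is no Johnson--Lindenstrauss lemma for tight spans (Theorem~\ref{Thm:Cube}).

\subsection*{Earlier work}
Johnson and Lindenstrauss~\cite{JL} asked whether every $n$-point metric space embeds with bounded distortion into a normed space of dimension $O(\log n)$. Bourgain~\cite{Bourgain} showed that it does not, and Matou\v sek~\cite{Matousek} proved that dimension $n^{\Omega(1/D)}$ is needed. His proof counts sign patterns of polynomials and uses subgraphs of graphs of large girth. Naor~\cite{NaorGap} then proved the same bound for every expander, and Altschuler and Tikhomirov~\cite{AT} have settled the range of superlogarithmic distortion. All of this concerns normed targets. Naor's survey~\cite[Section~1.1]{NaorSurvey} raises the corresponding questions for targets which are not normed spaces, and describes them as largely unexplored.

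These results do not transfer to injective targets, because the conclusion is false for the standard examples. We show in Section~\ref{Section:Girth} that the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}, which are expanders of large girth, satisfy $t_D(X)=O((\log n)^2)$ for a constant $D$. Thus neither girth nor a spectral gap is an obstruction by itself.

Our spaces are the random Cayley graphs of Alon and Roichman~\cite{AR}. They are quotients of a cube by a linear code, of the kind that Khot and Naor~\cite{KN} used to rule out embeddings into $L_1$. The link between dimension and matchings is due to Dress~\cite{Dress}; see also~\cite[Section~4]{DL}.

\subsection*{The idea of the proof}
Fix a threshold and join two points if $\rho$ puts them further apart than the threshold. If the dimension is at most $k$, then among any $k+1$ edges of this graph some two are joined by a further edge. We use this repeatedly to turn long edges into short ones.

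Working with a random edge, we glue together two copies which are independent given some shared data. If the shared data is a cube containing both edges as diagonals, then the new edge is about half as long. The cost is that a parameter measuring how concentrated the random edge is gets squared. A similar squaring occurs in Indyk's work on nearest neighbours in $\ell_\infty$~\cite{Indyk}. In the Hamming cube the cost is real and accounts for the exponent $1/D^2$.

In an abelian expander the cost can be recovered. After gluing two edges at a randomly displaced midpoint, each end of the new edge is almost independent of the \emph{opposite} half. Commutativity lets us exchange the two halves, and a second gluing then resets the concentration parameter while hardly changing the length.

\section{Dimension and induced matchings}
This section recalls the two constructions and reduces lower bounds on their dimensions to a question about graphs. It ends with the easy upper bounds. Throughout the paper dimension means covering dimension, all distances are finite, and $\log$ is the natural logarithm.

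\subsection{The two constructions, briefly}
A metric space $Z$ is \definition{injective} if every $1$-Lipschitz map into $Z$ from a subset of a metric space has a $1$-Lipschitz extension to the whole space. For a finite classical metric space $(X,\rho)$, the \definition{tight span} $T(X)$ is the set of functions $f\colon X\to[0,\infty)$ satisfying
\[
 f(x)=\max_{y\in X}\bigl(\rho(x,y)-f(y)\bigr)\quad\text{for all }x\in X,
\]
with the sup metric. Isbell~\cite{Isbell} proved that $T(X)$ is injective, contains $X$ isometrically, and embeds isometrically into every injective space containing $X$; see also~\cite[Section~3]{Lang}.

A \definition{generalized metric} is required only to be non-negative, to vanish on the diagonal and to obey the triangle inequality. Put $a\mminus b:=\max(a-b,0)$ and
\[
 L(f)(y):=\max_{x\in X}\bigl(\rho(x,y)\mminus f(x)\bigr),\qquad
 R(g)(x):=\max_{y\in X}\bigl(\rho(x,y)\mminus g(y)\bigr).
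\]
Following~\cite{Willerton}, we identify the \definition{Isbell completion} $I(X)$ with the fixed set of $RL$. As $RLR=R$, this is the set of functions $R(g)$ with $g\colon X\to[0,\infty)$. It is topologized as a subset of $\R^X$.

The \definition{tropical rank} of a real matrix is the largest $k$ for which it has a $k\times k$ submatrix $(m_{ij})$ such that $\sum_i m_{i\sigma(i)}$ is maximized by exactly one permutation $\sigma$. This is the max-plus form of the definition in~\cite{DSS}.

\subsection{Lower bounds from the far graph}
For $\rho\colon X\times X\to\R$ and $\theta\ge0$, the \definition{far graph} at threshold $\theta$ has vertex set $X$, with distinct $x$ and $y$ adjacent when $\max(\rho(x,y),\rho(y,x))>\theta$. An \definition{induced matching} in a graph is a set of pairwise disjoint edges with no other edges among their ends.

\begin{prop}\label{Prop:Matching}
Suppose that a far graph of $\rho$ has an induced matching with $k$ edges.
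\begin{enumerate}
\item If $\rho(x,y)=\dd_Z(f(x),f(y))$ for a map $f$ to an injective space $Z$, then $\dim Z\ge k$.
\item If $\rho$ is a generalized metric, then $\dim I(X,\rho)\ge k$.
\item The tropical rank of $\rho$ is at least $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Name the edges $x_iy_i$ so that $\rho_i:=\rho(x_i,y_i)>\theta$. All values of $\rho$ between ends of different edges are at most $\theta$. Put $\epsilon:=\frac12\min_i(\rho_i-\theta)$.

For the first part, the images of the $2k$ ends are distinct. Indeed, if ends of two different edges had the same image, then some distance between those edges would exceed $\theta$. Identify the ends with their images and call this set $Y$. For $s\in[-\epsilon,\epsilon]^k$ put
\[
 h_s(x_i):=\tfrac12\rho_i+s_i,\qquad h_s(y_i):=\tfrac12\rho_i-s_i .
\]
All values of $h_s$ are at least $\theta/2$. So $h_s(u)+h_s(v)\ge\rho(u,v)$ for all $u,v\in Y$, with equality on each matching edge, and $h_s\in T(Y)$. Thus $T(Y)$ contains a $k$-cube, and hence so does $Z$.

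For the second part, take $s\in[0,\epsilon]^k$ and $g_s(y):=\min_i(s_i+\rho(y_i,y))$. By the triangle inequality,
\[
 R(g_s)(x)=\max_i\bigl(\rho(x,y_i)\mminus s_i\bigr).
\]
In the metric semi-tropical module structure of~\cite{Willerton}, this point is the linear combination $(s_1\boxdot y_1)\boxplus\dots\boxplus(s_k\boxdot y_k)$. Its value at $x_i$ is $\rho_i-s_i$, so $s\mapsto R(g_s)$ embeds a $k$-cube in $I(X,\rho)$.

For the third part, each diagonal entry of the submatrix $(\rho(x_i,y_j))$ is strictly the largest in its row.
\end{proof}

\subsection{Upper bounds from normed spaces}
\begin{prop}\label{Prop:Upper}
If $X$ is a finite subset of $\ell_\infty^k$, then $\dim T(X)\le k$ and $\dim I(X)\le2k$.
\end{prop}
\begin{proof}
The space $\ell_\infty^k$ is injective, so it contains $T(X)$. Every function $R(g)$ has the form
\[
 x\longmapsto\max\Bigl(0,\ \max_{j\le k}(a_j+x_j),\ \max_{j\le k}(b_j-x_j)\Bigr),
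\]
with $a_j=\max_y(-y_j-g(y))$ and $b_j=\max_y(y_j-g(y))$. Hence $I(X)$ lies in a Lipschitz image of $\R^{2k}$. Its Hausdorff dimension, and so its covering dimension, is at most $2k$.
\end{proof}

\section{Gluing random edges}
Here we prove the gluing lemma and use it to halve the length of a random edge. The Hamming cube then serves as a first example.

In this section and the next, $V=\F_2^r$ and $n=2^r$. The group $V$ comes with a list of generators, and $|g|$ is the least number of generators with sum $g$. The distance between $x$ and $y$ is $|x+y|$, and for an edge $xy$ we call this its \definition{length}. We fix $k\ge1$ and a graph $G$ on $V$, without loops, which has \emph{no induced matching with $k+1$ edges}.

\subsection{The gluing lemma}
A \definition{labelled family of edges} consists of
\begin{enumerate}
\item a finite probability space $(\Omega,\mu)$, all of whose points have positive measure, with a measure-preserving involution $\omega\mapsto\bar\omega$;
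\item a map $x\colon\Omega\to V$ such that $x(\omega)$ is always adjacent to $x(\bar\omega)$ in $G$;
\item a function $\ell$ on $\Omega$, the \definition{label}, with $\ell(\bar\omega)=\ell(\omega)$.
\end{enumerate}
Let $\mu^{(2)}$ be the law of two copies of $\omega$ which share their label and are independent given it. So $\mu^{(2)}(\omega,\omega')=\mu(\omega)\mu(\omega')/\mu(\ell=\ell(\omega))$ if the labels agree, and it is zero otherwise. Call $\omega$ and $\omega'$ \definition{linked} if $x(\omega)$ is adjacent to $x(\omega')$.

The next lemma is a weighted Tur\'an argument. Its point is that the marginals lose only an absolute constant.

\begin{lemma}\label{Lemma:Glue}
For any labelled family of edges there is a symmetric probability measure $\lambda$ on $\Omega\times\Omega$, supported on linked pairs, with the following properties. We have $\lambda\le16k^2\mu^{(2)}$, each marginal of $\lambda$ is at most $4\mu$, and the common label has the same law under $\lambda$ as under $\mu$.
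\end{lemma}
\begin{proof}
We can condition on the label and average at the end, so assume that there is only one label. Consider symmetric measures $\lambda_0\le4k^2\mu\otimes\mu$ which are supported on linked pairs and have marginals at most $\mu$. Choose one of greatest total mass $M$. It is enough to show that $M\ge1/4$, for then $\lambda:=\lambda_0/M$ works.

Suppose that $M<1/4$. Call $\omega$ saturated if the marginal of $\lambda_0$ at $\omega$ equals $\mu(\omega)$. The saturated points have measure at most $M$. So the set $W$ of those $\omega$ for which neither $\omega$ nor $\bar\omega$ is saturated has $\mu(W)>1/2$. By maximality, $\lambda_0=4k^2\mu\otimes\mu$ on linked pairs in $W\times W$.

Draw $\omega_0,\dots,\omega_k$ independently from $\mu$ conditioned on $W$. The edges $x(\omega_i)x(\bar\omega_i)$ do not form an induced matching with $k+1$ edges. Hence, for some $i<j$, one of $\omega_i,\bar\omega_i$ is linked to one of $\omega_j,\bar\omega_j$; this is true in particular if two of the edges meet. There are $2k(k+1)\le4k^2$ such events. As $W$ is invariant under the involution, they all have the same probability, which is therefore at least $1/(4k^2)$. It follows that $M\ge\mu(W)^2>1/4$, a contradiction.
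\end{proof}

\subsection{Halving the length}
An \definition{$(L,A,B)$-edge} is a random ordered pair $(x,y)$ of adjacent vertices of $G$, having the same law as $(y,x)$, such that
\begin{enumerate}
\item $|x+y|\le L$ always;
\item $\PP(x=a)\le A/n$ for all $a\in V$;
\item for some probability measure $\pi$ on $V$ we have
\[\PP(x=a,\ x+y=g)\le B\pi(g)/n\quad\text{for all }a,g\in V.\]
\end{enumerate}
So $A$ bounds how concentrated the position of the edge is, and $B$ bounds how concentrated it is once the direction is known. Necessarily $A,B\ge1$.

\begin{lemma}\label{Lemma:Halve}
If there is an $(L,A,B)$-edge, then there is an $(L',8A,B')$-edge, where
\[
 B'=256k^2B^2\qquad\text{and}\qquad L'=\tfrac12L+\sqrt{\tfrac12L\log B'}.
\]
\end{lemma}
\begin{proof}
Let $N=\lfloor L\rfloor$. For each $g$ with $|g|\le L$ fix an expression $g=g_1+\dots+g_N$ in which every $g_j$ is a generator or zero. For $\epsilon\in\F_2^N$ put $g_\epsilon:=\sum_j\epsilon_jg_j$. We may assume that $\pi$ is supported on such $g$.

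Let $\omega=(x,g,\epsilon)$, where $(x,x+g)$ is the given random edge and $\epsilon$ is uniform and independent of it. With the involution and label
\[
 \bar\omega:=(x+g,\ g,\ \epsilon+(1,\dots,1)),\qquad \ell(\omega):=(g,\ x+g_\epsilon),
\]
this is a labelled family of edges. Let $\lambda$ be given by Lemma~\ref{Lemma:Glue}. If $(x,g,\epsilon)$ and $(x',g,\epsilon')$ have the same label, then $x+x'=g_{\epsilon+\epsilon'}$. So the pair is determined by $(x,g,\epsilon,\epsilon')$.

Call a label $(g,c)$ heavy if its probability is at least $\pi(g)/(4n)$. The other labels have total probability at most $1/4$. Since $\mu(\omega)\le B\pi(g)2^{-N}/n$, on pairs with a heavy label we have
\[
 \lambda(x,g,\epsilon,\epsilon')\le64k^2B^2\cdot\frac1n\,\pi(g)\,4^{-N}.
\]
The right-hand side is $64k^2B^2$ times the law $\nu$ under which the four variables are independent, $g$ has law $\pi$, and the others are uniform. By Hoeffding's inequality, the $\nu$-probability that $\epsilon+\epsilon'$ has more than $L'$ non-zero entries is at most $1/B'$. So the pairs with a heavy label for which this happens have $\lambda$-measure at most $1/4$.

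Now condition $\lambda$ on the event that the label is heavy and $\epsilon+\epsilon'$ has at most $L'$ non-zero entries. This event is symmetric and has probability at least $1/2$. The resulting random edge $(x,x')$ has length at most $L'$ and satisfies $\PP(x=a)\le8A/n$. The conditioned measure is at most $B'\nu$, and under $\nu$ the point $x$ is uniform and independent of $g_{\epsilon+\epsilon'}$. This gives the third condition.
\end{proof}

\subsection{Example of the Hamming cube}
\begin{thm}\label{Thm:Cube}
There is a constant $C$ such that, for $X=\{0,1\}^m$ with the Hamming metric and any $D\ge1$, both $t_D(X)$ and $i_D(X)$ lie between
\[
 \tfrac1{16}\exp\bigl(m/(72D^2)\bigr)\qquad\text{and}\qquad Cm^2\exp\bigl(2m/D^2\bigr).
\]
For the same set with the Euclidean metric, both are at least $\frac1{16}\exp(m/(72D^4))$.
\end{thm}
\begin{proof}
Take $V=\F_2^m$ with its standard basis, and put $\beta=\log(256k^2)$. We claim that if $G$ contains all the antipodal pairs, then it has an edge of length at most $6\sqrt{m\beta}$. This is clear if $\beta\ge m$, so suppose that $\beta<m$.

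A uniformly random antipodal pair is an $(m,1,1)$-edge. Applying Lemma~\ref{Lemma:Halve} $j$ times gives an $(L_j,8^j,B_j)$-edge, with
\[
 \log B_j=(2^j-1)\beta\qquad\text{and}\qquad L_{j+1}\le\tfrac12L_j+\sqrt{2^j\beta L_j}.
\]
Thus $\sqrt{2^{j+1}L_{j+1}}\le\sqrt{2^jL_j}+2^j\sqrt\beta$. Summing, we get $\sqrt{2^jL_j}\le\sqrt m+2^j\sqrt\beta$, so that $L_j\le2^{1-j}m+2^{j+1}\beta$. The claim follows on choosing $j$ with $\sqrt{m/\beta}\le2^j<2\sqrt{m/\beta}$.

Suppose that $\rho$ satisfies~\eqref{Eqn:Approx} and that its tight span or Isbell completion has dimension $k$. By Proposition~\ref{Prop:Matching}, the claim applies to the far graph at any threshold $\theta<m$, and gives $\theta<6D\sqrt{m\beta}$. Hence $\beta\ge m/(36D^2)$, which is the stated bound. For the Euclidean metric we use thresholds $\theta<\sqrt m$ and obtain $m\le6D^2\sqrt{m\beta}$.

For the upper bound we use the $1$-Lipschitz functions $x\mapsto\langle\sigma,x\rangle$, with $\sigma\in\{\pm1\}^m$ random. Let $v\in\{-1,0,1\}^m$ have $w\ge1$ non-zero entries, and let $\delta w$ be the least possible value of $\langle\sigma,v\rangle$ which is at least $w/D$. Then $\delta\le1/D+2/w$. The usual entropy estimate for a binomial coefficient gives
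\[
 \PP\bigl(\langle\sigma,v\rangle=\delta w\bigr)\ge\frac{e^{-w\delta^2}}{w+1}\ge\frac{e^{-8-2m/D^2}}{m+1}.
\]
There are fewer than $3^m$ such vectors $v$. So $O(m^2e^{2m/D^2})$ independent choices of $\sigma$ embed $X$ into $\ell_\infty$ with distortion $D$, with positive probability. Now use Proposition~\ref{Prop:Upper}.
\end{proof}

\section{Spreading random edges out}
The upper bound for the cube shows that the growth of $B$ in Lemma~\ref{Lemma:Halve} cannot be avoided in general. In this section we choose generators with a spectral gap and show that $B$ can then be reset.

\subsection{The spaces}
Let $r\ge6$. From now on the generators are $v_1,\dots,v_{8r}\in V$, chosen so that
\[
 \Bigl|\frac1{8r}\sum_i\chi(v_i)\Bigr|\le\frac12\quad\text{for every non-trivial character }\chi\colon V\to\{\pm1\}.
 \tag{$\dagger$}\label{Eqn:Gap}
\]
Such a list exists: for a random list, a given character fails with probability at most $2e^{-r}$, and $2^r\cdot2e^{-r}<1$. By~\eqref{Eqn:Gap} the list spans $V$, so it contains a basis and $|g|\le r$ for all $g$. A ball of radius $r/10$ has at most
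\[
 \sum_{i\le r/10}\binom{8r}{i}\le(80e)^{r/10}\le2^{4r/5}\le n/2
\]
points. Hence every set of more than $n/2$ points has diameter greater than $r/10$.

Let $z$ be the sum of $s$ independent, uniformly chosen members of the list, and put $Kh(a):=\E\,h(a+z)$. The characters diagonalize $K$. Writing $\bar h$ for the average of $h\colon V\to\R$, we deduce from~\eqref{Eqn:Gap} and the Cauchy--Schwarz inequality that
\[
 \frac1n\sum_{a\in V}\bigl|Kh(a)-\bar h\bigr|\le2^{-s}\max|h|.
 \tag{$\ddagger$}\label{Eqn:Mix}
\]

\subsection{Exchanging the two halves}
The important feature of the next lemma is that the new value of $B$ does not depend on the old one.

\begin{lemma}\label{Lemma:Spread}
If there is an $(L,A,B)$-edge, then there is an
\[
 \bigl(L+1+2s,\ 64A,\ 2^{18}k^6A^2\bigr)\text{-edge},\qquad\text{where }s=\bigl\lceil\log_2(256k^2B^2)\bigr\rceil .
\]
\end{lemma}
\begin{proof}
We glue twice.

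\emph{Step 1: gluing at a displaced midpoint.}
Take the given random edge $(x,x+g)$. Choose $(p,q)$ uniformly among the pairs with $p+q=g$ and $|p|,|q|\le(L+1)/2$. Let $z$ be an independent sum of $s$ random generators. Put $\omega=(x,p,q,z)$ and
\[
 \bar\omega:=(x+g,\ q,\ p,\ z),\qquad b:=x+p,\qquad u:=p+z,\qquad c:=b+z=x+u .
\]
With label $c$, this is a labelled family of edges. Write $\mu$ for its measure and $\sigma$ for the law of $u$. Note that $|u|\le(L+1)/2+s$.

Given $g$, the triple $(p,q,z)$ is independent of $x$. So the third condition on an $(L,A,B)$-edge gives a probability measure $\pi_1$ on $V$ such that
\[
 \mu(b=a)\le B/n,\qquad\mu(c=a,\ u=w)\le B\pi_1(w)/n\qquad\text{for all }a,w\in V.
\]

\emph{Step 2: each end is nearly independent of the opposite half.}
Use primes for the variables belonging to the second copy under $\mu^{(2)}$. We claim that
\begin{equation}\label{Eqn:Independent}
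 \sum_{a,w\in V}\bigl|\mu^{(2)}(x=a,\ u'=w)-\mu(x=a)\,\sigma(w)\bigr|\le2B^22^{-s}.
\end{equation}
Put $\phi_w(a):=n\,\mu(c=a,\ u=w)$ and $\phi:=\sum_w\phi_w$. The function $\phi_w$ has average $\sigma(w)$ and is at most $B\pi_1(w)$. By the definition of $\mu^{(2)}$,
\[
 \mu^{(2)}(x=a,\ u'=w)=\E_\mu\bigl[\mathbf 1_{x=a}\,\phi_w(c)/\phi(c)\bigr].
\]

First replace $\phi_w(c)/\phi(c)$ by $\phi_w(c)$. Summed over $a$ and $w$, the error is at most $\E_\mu|1-\phi(c)|$. Now $\phi=K\psi$, where $\psi(a):=n\,\mu(b=a)$ has average $1$ and is at most $B$. Also $\mu(c=a)\le B/n$ for all $a$. So by~\eqref{Eqn:Mix} this error is at most $B^22^{-s}$.

Next, as $z$ is independent of $(x,b)$,
\[
 \E_\mu\bigl[\mathbf 1_{x=a}\,\phi_w(c)\bigr]=\E_\mu\bigl[\mathbf 1_{x=a}\,K\phi_w(b)\bigr].
\]
Replace $K\phi_w(b)$ by $\sigma(w)$. By~\eqref{Eqn:Mix} and the bound on the law of $b$, the total error is at most
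\[
 \sum_w\E_\mu\bigl|K\phi_w(b)-\sigma(w)\bigr|\le\sum_wB\cdot2^{-s}B\pi_1(w)=B^22^{-s}.
\]
This proves~\eqref{Eqn:Independent}.

Let $E$ be the set of $(a,w)$ with $\mu^{(2)}(x=a,\ u'=w)>2\mu(x=a)\sigma(w)$. By~\eqref{Eqn:Independent},
\[
 \mu^{(2)}\bigl((x,u')\in E\bigr)\le4B^22^{-s}\le1/(64k^2).
\]
Let $\lambda$ be given by Lemma~\ref{Lemma:Glue}. As $\lambda\le16k^2\mu^{(2)}$, the symmetric event that neither $(x,u')$ nor $(x',u)$ lies in $E$ has $\lambda$-probability at least $1/2$. Let $\mu_*$ be $\lambda$ conditioned on this event. Then $\mu_*$ is symmetric, is supported on linked pairs, and satisfies
\begin{equation}\label{Eqn:Reset}
 \mu_*(x=a)\le8A/n,\qquad\mu_*(x=a,\ u'=w)\le64k^2A\,\sigma(w)/n .
\end{equation}

\emph{Step 3: gluing at the other corner of the parallelogram.}
On the support of $\mu_*$ we have $x+u=x'+u'$, and therefore
\[
 x+u'=x'+u .
\]
So the support of $\mu_*$ is a new labelled family of edges. Its involution exchanges $\omega$ and $\omega'$, its vertex map is $x$, and its label is $c_*:=x+u'$. Let $\lambda_*$ be given by Lemma~\ref{Lemma:Glue} for this family. Use subscripts $1$ and $2$ for the two copies, so that $x_1=c_*+u_1'$ and $x_2=c_*+u_2'$ are adjacent.

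Call a label heavy if its probability is at least $1/(2n)$. Heavy labels have total probability at least $1/2$. For a heavy label $a$, the second bound in~\eqref{Eqn:Reset} gives
\[
 \lambda_*\bigl(c_*=a,\ u_1'=w_1,\ u_2'=w_2\bigr)\le16k^2\cdot2n\cdot\Bigl(\frac{64k^2A}{n}\Bigr)^2\sigma(w_1)\sigma(w_2).
\]
Condition $\lambda_*$ on the label being heavy, and consider the random edge $(x_1,x_2)$. Its law is symmetric. Its length is $|u_1'+u_2'|\le L+1+2s$. The first bound in~\eqref{Eqn:Reset} gives $\PP(x_1=a)\le64A/n$. Finally, summing the last display over $w_1+w_2=g$, with label $a+w_1$, gives
\[
 \PP(x_1=a,\ x_1+x_2=g)\le2^{18}k^6A^2\,(\sigma*\sigma)(g)/n ,
\]
as required.
\end{proof}

\section{The dimension needed for a given distortion}
We now alternate Lemmas~\ref{Lemma:Halve} and~\ref{Lemma:Spread} and deduce the theorems of the introduction. We finish with an example showing that expansion alone would not have been enough.

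\subsection{Finding a short edge}
\begin{thm}\label{Thm:ShortEdge}
There is an absolute constant $C_0$ with the following property. Let $r\ge6$, and let $V=\F_2^r$ have generators satisfying~\eqref{Eqn:Gap}. Let $k,A\ge1$. Suppose that a graph $G$ on $V$ has no induced matching with $k+1$ edges, but has a matching covering at least $n/A$ vertices. Then $G$ has an edge of length at most $C_0\log(2kAr)$.
\end{thm}
\begin{proof}
Put $\Lambda=\log(2kAr)$. All implied constants below are absolute.

A uniformly random edge of the matching, randomly oriented, is an $(r,A,n)$-edge: for the third condition take $\pi$ to be the law of $x+y$. One application of Lemma~\ref{Lemma:Spread} gives an $(L_0,A_0,B_0)$-edge with
\[
 L_0\le5r+O(\Lambda),\qquad A_0=64A,\qquad\log B_0=O(\Lambda).
\]

Now perform $J=\lceil\log_{4/3}r\rceil$ rounds, each consisting of Lemma~\ref{Lemma:Halve} followed by Lemma~\ref{Lemma:Spread}. Let $(L_j,A_j,B_j)$ be the parameters after $j$ rounds. Then $A_j=512^jA_0$, so $\log A_j=O(\Lambda)$ for $j\le J$. Since $B_{j+1}=2^{18}k^6(8A_j)^2$, we also have $\log B_j=O(\Lambda)$ for $j\le J$. Hence, in every round, the number $\log B'$ in Lemma~\ref{Lemma:Halve} and the number $s$ in Lemma~\ref{Lemma:Spread} are both $O(\Lambda)$. It follows that
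\[
 L_{j+1}\le\tfrac12L_j+O\bigl(\sqrt{\Lambda L_j}\bigr)+O(\Lambda)\le\tfrac34L_j+O(\Lambda).
\]
Therefore $L_J\le(3/4)^JL_0+O(\Lambda)=O(\Lambda)$. Any outcome of the last random edge is an edge of $G$ of length at most $L_J$.
\end{proof}

\begin{cor}\label{Cor:Concentration}
Let $V$ be as above and let $k,A\ge1$. Let $\rho$ be one of the following:
\begin{enumerate}
\item the pull-back to $V$ of the metric of an injective space of dimension at most $k$;
\item the restriction to $V$ of a generalized metric on a finite set whose Isbell completion has dimension at most $k$;
\item a non-negative matrix, zero on the diagonal, of tropical rank at most $k$.
\end{enumerate}
Then there is a set $U\subset V$ of more than $(1-1/A)n$ points such that
\[
 \max_{x,y\in U}\rho(x,y)\le\max\bigl\{\rho(x,y)\bigm||x+y|\le C_0\log(2kAr)\bigr\}.
\]
\end{cor}
\begin{proof}
Let $\theta$ be the right-hand side, and let $G$ be the far graph on $V$ at threshold $\theta$. By Proposition~\ref{Prop:Matching}, it has no induced matching with $k+1$ edges. By the choice of $\theta$, it has no edge of length at most $C_0\log(2kAr)$. So, by Theorem~\ref{Thm:ShortEdge}, a maximal matching covers fewer than $n/A$ vertices. The uncovered vertices span no edge, and we take them as $U$.
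\end{proof}

\subsection{The main theorem}
For the upper bound we quote Matou\v sek~\cite{Matousek}: for every integer $q\ge1$, every $n$-point metric space embeds with distortion $2q-1$ into $\ell_\infty^k$, where $k=O(qn^{1/q}\log n)$ with an absolute implied constant.

\begin{thm}\label{Thm:Main}
There are constants $c,C>0$ such that the following hold for all $n\ge3$.
\begin{enumerate}
\item There is an $n$-point metric space $X$ such that, for every $D\ge1$, the numbers $t_D(X)$ and $i_D(X)$ are at least $c\,n^{c/D}/\log n$. So is the tropical rank of every matrix $\rho$ satisfying~\eqref{Eqn:Approx}.
\item For every $n$-point metric space $X$ and every $D\ge1$, the numbers $t_D(X)$ and $i_D(X)$ are at most $C\,n^{3/D}(\log n)^2$.
\end{enumerate}
\end{thm}
\begin{proof}
The three quantities in the first part are always at least $1$, by Proposition~\ref{Prop:Matching}. So, by decreasing $c$, we may assume that $n\ge64$. Put $r=\lfloor\log_2n\rfloor$, and let $X$ be any $n$-point metric space containing $V=\F_2^r$ isometrically.

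Suppose that $\rho$ satisfies~\eqref{Eqn:Approx}, and let $k$ be the dimension or rank in question. Apply Corollary~\ref{Cor:Concentration} with $A=2$. The set $U$ contains more than half of $V$, so it contains points $x,y$ with $|x+y|>r/10$. Hence
\begin{equation}\label{Eqn:Final}
 r/10<\rho(x,y)\le D\,C_0\log(4kr).
\end{equation}
That is, $k>\exp\bigl(r/(10C_0D)\bigr)/(4r)$, which proves the first part.

For the second part, suppose first that $D\le\log n$. The integer $q=\lfloor(D+1)/2\rfloor$ satisfies $D/3\le q\le\log n$ and $2q-1\le D$. Matou\v sek's theorem and Proposition~\ref{Prop:Upper} then give the bound. For larger $D$, use the case $D=\log n$.
\end{proof}

\begin{cor}\label{Cor:Tradeoff}
For $(\log n)^3\le k\le n$, the least $D$ with $t_D(n)\le k$ is $\Theta(\log n/\log k)$, and the same is true for $i_D(n)$.
\end{cor}
\begin{proof}
We may assume that $n$ is large. In this range $\log(4kr)=O(\log k)$, so~\eqref{Eqn:Final} gives the lower bound. Also $C(\log n)^2\le k^{3/4}$, so $D=12\log n/\log k$ suffices by Theorem~\ref{Thm:Main}.
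\end{proof}

\subsection{Example of graphs of large girth}\label{Section:Girth}
Commutativity was used in Step~3 of Lemma~\ref{Lemma:Spread} and in forming the cubes of Lemma~\ref{Lemma:Halve}. The following proposition shows that some such source of short cycles is needed.

We use Dress's description of the cells of a finite tight span~\cite{Dress}, \cite[Section~4]{DL}. For $f\in T(X,\rho)$, form the graph, with loops allowed, whose edges are the pairs $uv$ with $f(u)+f(v)=\rho(u,v)$. Every vertex lies on an edge, and the cell containing $f$ in its relative interior has dimension equal to the number of bipartite components.

\begin{prop}\label{Prop:Girth}
Let $h\ge1$ be an integer. Let $X$ be a finite graph of girth greater than $4h+1$, with path metric $\dd$, and put $\rho=\min(\dd,h)$. Then $\dim T(X,\rho)\le h(h+1)$.
\end{prop}
\begin{proof}
Take $f\in T(X,\rho)$ and choose one edge from each bipartite component of its graph. It suffices to show that, for each $e\in\{1,\dots,h\}$, at most $2e$ of these edges have $\rho$-length $e$.

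Let $x_1y_1,\dots,x_Ny_N$ be those edges, ordered so that $f(x_1)\le\dots\le f(x_N)$. We may assume that $N\ge3$. For $i<j$ the points $x_i$ and $y_j$ lie in different components, so
\[
 \rho(x_i,y_j)<f(x_i)+f(y_j)\le f(x_j)+f(y_j)=e .
\]
Thus $\dd(x_i,y_j)\le e-1$ for $i<j$, while $\dd(x_j,y_j)\ge e$. The ball of radius $2h$ about $y_N$ induces a tree. It contains $x_1,\dots,x_{N-1}$ and all paths of length less than $e$ starting from them. So the same inequalities hold for the metric of this tree, apart from the one involving $x_N$.

In a tree, the greatest distance from a point to a finite set is attained at an end of any given diameter of the set. For $2\le j\le N-1$, the point $x_j$ is further from $y_j$ than any of $x_1,\dots,x_{j-1}$. So adding $x_j$ to these points strictly increases their diameter. Hence $\{x_1,\dots,x_{N-1}\}$ has diameter at least $N-2$. As these points are all within $e-1$ of $y_N$, we get $N-2\le2(e-1)$.
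\end{proof}

The Ramanujan graphs of~\cite{LPS} have bounded degree, and their girth and diameter are both of order $\log n$. Take $h$ to be the largest integer allowed by Proposition~\ref{Prop:Girth}. Then $\rho$ is within a constant factor of $\dd$, so these graphs embed with bounded distortion into injective spaces of dimension $O((\log n)^2)$. By~\cite{NaorGap}, a normed space containing them with bounded distortion has dimension $n^{\Omega(1)}$. So injective targets can be far more economical than normed ones on individual spaces, even though Theorem~\ref{Thm:Main} gives a worst-case bound of the same form.

\begin{thebibliography}{99}
\bibitem{AR} N.~Alon and Y.~Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms 5 (1994), 271--284.
\bibitem{AT} D.~J.~Altschuler and K.~Tikhomirov, \emph{Metric dimension reduction modulus for superlogarithmic distortion}, arXiv:2507.02785.
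\bibitem{Bourgain} J.~Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. 52 (1985), 46--52.
\bibitem{Bowditch} B.~H.~Bowditch, \emph{Median and injective metric spaces}, Math. Proc. Cambridge Philos. Soc. 168 (2020), 43--55.
\bibitem{DL} D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata 177 (2015), 367--384.
\bibitem{Develin} M.~Develin, \emph{Dimensions of tight spans}, Ann. Comb. 10 (2006), 53--61.
\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels, \emph{On the rank of a tropical matrix}, in Combinatorial and Computational Geometry, MSRI Publ. 52 (2005), 213--242.
\bibitem{Dress} A.~W.~M.~Dress, \emph{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups}, Adv. Math. 53 (1984), 321--402.
\bibitem{Haettel} T.~Haettel, \emph{Injective metrics on buildings and symmetric spaces}, Bull. Lond. Math. Soc. 54 (2022), 2297--2313.
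\bibitem{HiraiKoichi} H.~Hirai and S.~Koichi, \emph{On tight spans for directed distances}, Ann. Comb. 16 (2012), 543--569.
\bibitem{Indyk} P.~Indyk, \emph{On approximate nearest neighbors under $\ell_\infty$ norm}, J. Comput. System Sci. 63 (2001), 627--638.
\bibitem{Isbell} J.~R.~Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. 39 (1964), 65--76.
\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.
\bibitem{KN} S.~Khot and A.~Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. 334 (2006), 821--852.
\bibitem{Lang} U.~Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013), 297--331.
\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica 8 (1988), 261--277.
\bibitem{Matousek} J.~Matou\v sek, \emph{On the distortion required for embedding finite metric spaces into normed spaces}, Israel J. Math. 93 (1996), 333--344.
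\bibitem{NaorGap} A.~Naor, \emph{A spectral gap precludes low-dimensional embeddings}, arXiv:1611.08861.
\bibitem{NaorSurvey} A.~Naor, \emph{Metric dimension reduction: a snapshot of the Ribe program}, Proceedings of the ICM 2018; arXiv:1809.02376.
\bibitem{Willerton} S.~Willerton, \emph{Tight spans, Isbell completions and semi-tropical modules}, Theory Appl. Categ. 28 (2013), 696--732.
\end{thebibliography}

\end{document}
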